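\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\tp}{\operatorname{top}}

\title{Vertex Separators in Sublinear Space and an\\ Optimal Time-Space Tradeoff for Tree Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $n$-vertex graphs of treewidth $k$ and any $S\le n$, we give a word-RAM algorithm that finds minimum $s$-$t$ vertex separators of size at most $k$ in $k^{O(1)}n\log(2n/S)$ expected time with $O(S)+k^{O(1)}\sqrt n\log^2n$ bits of working memory. A tree decomposition of width $5k+4$ is computed within the same bounds, with $2^{O(k)}$ in place of $k^{O(1)}$. For fixed $k$ and $O(n)$ bits, both algorithms are deterministic and take linear time.

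We also prove that writing a tree decomposition of width at most $\sqrt n$ with $S$ bits requires $\Omega(n\log(2n/S))$ time, even for treewidth $2$. For every fixed $k\ge2$, our tradeoff for tree decompositions is therefore optimal whenever $\sqrt n\log^2n\le S\le n$. Its upper bound extends to \textsc{Vertex Cover}, \textsc{Independent Set}, \textsc{Dominating Set}, \textsc{MaxCut} and $q$-\textsc{Coloring}.
\end{abstract}

\section{Introduction}

A standard graph algorithm keeps at least one machine word per vertex, which may be more memory than is available when the input is large. Space-efficient algorithms try to get by with less memory and little extra time. In this paper we ask how much extra time is unavoidable when the task is to compute a tree decomposition.

We work on a word RAM with words of $\Theta(\log n)$ bits. The input graph is given by adjacency arrays in read-only memory, and the output goes to a write-only stream. Only the working memory counts as space. Our randomized algorithms never err, and their running times are expected values.

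A tree decomposition arranges the vertices of a graph in overlapping bags along a tree. If the bags are small, many NP-hard problems can be solved by dynamic programming. Let the input have $n$ vertices and treewidth at most $k$. Without a space restriction, linear time suffices for every fixed $k$. Bodlaender~\cite{Bod96} obtains width $k$ in $2^{O(k^3)}n$ time. In $2^{O(k)}n$ time, Bodlaender et al.~\cite{BDD16} obtain width $5k+4$ and Korhonen~\cite{Kor21} obtains width $2k+1$. Recently, Korhonen, Lokshtanov and Saurabh~\cite{KLS26} obtained width $2^{O(k)}$ in time linear in the input size, with no dependence on $k$. All these algorithms use $\Omega(n\log n)$ bits.

At the other extreme, Elberfeld, Jakoby and Tantau~\cite{EJT10} need only logarithmic space for fixed $k$, but the degree of their polynomial running time depends on $k$. Izumi and Otachi~\cite{IO20} obtain width $O(k\sqrt n\log n)$ in polynomial time with $O(k\sqrt n\log^2n)$ bits. For graphs that exclude a fixed minor, Hammer, Kammer and Meintrup~\cite{HKM22} obtain width $O(n^{1/2+\epsilon})$ with $O(n)$ bits.

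The closest earlier work is that of Kammer, Meintrup and Sajenko~\cite{KMS19}. For $k=O(n^{1/2-\epsilon})$ and with $O(n)$ bits, they find $k$ vertex-disjoint paths and a vertex separator in $O(n(k\log k+\log^*n)k^4\log^3k)$ time, and a tree decomposition of width $9k+6$ in $2^{O(k)}n\log\log n\log^*n$ time. To our knowledge, neither linear time with $O(n)$ bits nor near-linear time with $o(n)$ bits has been achieved since.

We achieve both. For fixed $k$ and $\sqrt n\log^2n\le S\le n$, we compute disjoint paths, vertex separators and a tree decomposition of width $5k+4$ in $O(n\log(2n/S))$ expected time with $O(S)$ bits (Theorems~\ref{thm:paths} and~\ref{thm:td}). At one end of the range this is $O(n\log n)$ time with $O(\sqrt n\log^2n)$ bits. At the other end it is linear time with $O(n)$ bits, and there the algorithms are deterministic. For tree decompositions we prove a matching lower bound (Theorem~\ref{thm:lower}). In particular, linear time is possible only with $\Omega(n)$ bits.

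Our main step is to find about $\sqrt n$ vertices whose removal leaves components with at most about $\sqrt n$ vertices. These vertices and any one component then fit into memory together. We collect them by local flow computations. As in the local cut algorithms of Chechik et al.~\cite{CHI17} and Forster et al.~\cite{FNS20}, we repeatedly run a truncated search and augment to one of the vertices found. Those algorithms choose that vertex by exhaustive branching or at random, whereas we choose it deterministically with an overhead polynomial in $k$. Each local computation disposes of a vertex of a fixed small solution, which bounds their number. The only step that is not linear in $n$ is to list the components, and the lower bound shows that its cost cannot be avoided.

Some questions remain open. The lower bound holds for all $S\le n$, but we do not match it below $\sqrt n\log^2n$ bits, and for $S=o(n)$ we match it only with randomization. We have no such lower bound for separators. Also, our polynomial in $k$ for separators is larger than that of~\cite{KMS19}, so we save space there only for $k\le n^{\delta}$ with a small constant $\delta>0$. Unlike theirs, our decomposition need not have logarithmic height. Our applications do not require this.

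Section~\ref{sec:prelim} collects known tools. In Section~\ref{sec:divide} we divide the graph into small components. We use the division to find disjoint paths and separators in Section~\ref{sec:paths} and a tree decomposition in Section~\ref{sec:td}. Section~\ref{sec:lower} proves the lower bound, and Section~\ref{sec:appl} treats NP-hard problems. Table~\ref{tab:results} compares the bounds.

\begin{table}[ht]
\centering\small
\begin{tabular}{l|l|c|c}
task & reference & time & bits\\ \hline
vertex separator & \cite{KMS19} & $O(n\log^*n)$ & $O(n)$\\
width $9k+6$ & \cite{KMS19} & $O(n\log\log n\log^*n)$ & $O(n)$\\
NP-hard problems & \cite{KMS19} & $O(n\log n\log^*n)$ & $O(n)$\\
width $O(\sqrt n\log n)$ & \cite{IO20} & polynomial & $O(\sqrt n\log^2n)$\\ \hline
vertex separator, width $5k+4$, & new, deterministic & $O(n)$ & $O(n)$\\
and NP-hard problems & new, randomized & $O(n\log(2n/S))$ & $O(S)$\\ \hline
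any width up to $\sqrt n$ & new, lower bound & $\Omega(n\log(2n/S))$ & $S$
\end{tabular}
\caption{Bounds for fixed treewidth $k\ge2$ and $\sqrt n\log^2n\le S\le n$.}
\label{tab:results}
\end{table}

\section{Preliminaries}\label{sec:prelim}

The input of our algorithms is a simple undirected graph $G=(V,E)$ with $V=\{1,\dots,n\}$, an upper bound $k\ge1$ on its treewidth, and an integer $S$ with $1\le S\le n$. The degree of a vertex and its $i$th neighbor can be read in constant time. Logarithms are binary. Throughout the paper,
\[
r=\lceil\sqrt n\,\rceil,\qquad p=2k+2,\qquad \Lambda=2p(p+3)r .
\]
We identify connected components with their vertex sets. For a vertex set $X$ of a graph $H$, we write $N_H(X)$ for the set of vertices outside $X$ with a neighbor in $X$, and we omit the subscript if $H=G$. A \emph{separation} of $H$ is a pair $(A_1,A_2)$ with $A_1\cup A_2=V(H)$ and no edge between its \emph{sides} $A_1\setminus A_2$ and $A_2\setminus A_1$. Its \emph{order} is $|A_1\cap A_2|$.

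The \emph{split network} of $H$ has two copies $x^-$ and $x^+$ of every vertex $x$, joined by an \emph{inner arc} $(x^-,x^+)$ of capacity $1$. Every edge $\{x,y\}$ gives arcs $(x^+,y^-)$ and $(y^+,x^-)$ of infinite capacity.

\begin{definition}[tree decomposition]
A \emph{tree decomposition} of $H$ is a tree $T$ whose nodes carry vertex sets, called \emph{bags}. Both ends of each edge must share a bag, and the nodes whose bags contain a given vertex must form a nonempty subtree. The \emph{width} is the maximum bag size minus one, and the \emph{treewidth} of $H$ is the least possible width. If $T$ is rooted, $\tp(v)$ is the highest node whose bag contains $v$.
\end{definition}

We output a tree decomposition node by node, giving the number of the node, the number of its parent and the vertices of its bag. We use the following standard facts; see~\cite[Chapter~7]{CFK15} and, for (F4),~\cite{FLMS12}.
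\begin{description}
\item[(F1)] Every minor of $G$ has treewidth at most $k$, at most $k$ times as many edges as vertices, and no clique with $k+2$ vertices.
\item[(F2)] If connected vertex sets intersect pairwise, some bag meets all of them. The nodes $\tp(v)$ of the vertices $v$ of a clique lie on one root-leaf path, and the bag of the deepest of them contains the clique.
\item[(F3)] For every vertex set $W$, a graph of treewidth at most $k$ has a separation of order at most $k+1$ with at most $2|W|/3$ vertices of $W$ on each side.
\item[(F4)] For a set $M$ of nodes of a tree $T$, one can find in linear time a set $M'\supseteq M$ with $|M'|\le2|M|$ such that every component of $T-M'$ has at most two neighbors.
\end{description}

\begin{theorem}[Korhonen~\cite{Kor21}]\label{thm:kor}
For a graph with $n'$ vertices and treewidth at most $k$, a tree decomposition of width at most $2k+1$ can be computed deterministically with $2^{O(k)}n'$ time and words.
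\end{theorem}

By routine transformations we may assume that the tree has $O(n')$ nodes and maximum degree $3$. The next two lemmas follow from standard arguments. The first is used only in the analysis.

\begin{lemma}\label{lem:reference}
Every graph $H$ with $n'$ vertices and treewidth at most $k$ has a set $R$ of at most $pn'/r$ vertices such that each component of $H-R$ has at most $r$ vertices and at most $p$ neighbors.
\end{lemma}
\begin{proof}
Take a rooted tree decomposition $T$ of width at most $k$ and assign each vertex $v$ to $\tp(v)$. Process the nodes bottom-up. If more than $r$ undiscarded vertices are assigned to the subtree of the current node, put the node into a set $M$ and discard these vertices. Then $|M|\le n'/r$, and at most $r$ vertices are assigned to each component of $T-M$.

Let $R$ be the union of the bags of the set $M'$ from (F4). A component of $H-R$ occurs in the bags of only one component of $T-M'$. It therefore has at most $r$ vertices, and its neighbors lie in two bags.
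\end{proof}

For $Z\subseteq V$, we call a component $C$ of $G-Z$ \emph{wide} if $|N(C)|>k$, and \emph{narrow} otherwise.

\begin{lemma}\label{lem:count}
The sum of $|N(C)|$ over all wide components $C$ of $G-Z$ is at most $k(k+1)|Z|$. At most $k^3|Z|$ pairs of vertices are contained in the neighborhood of some narrow component.
\end{lemma}
\begin{proof}
Start with the edgeless graph $G_0$ on $Z$ and go through the components. If $N(C)$ contains two vertices that are not adjacent in $G_0$, join them in $G_0$ and \emph{select} $C$. The final graph $G_0$ is a minor of $G$, so at most $k|Z|$ components are selected.

If $C$ is not selected, then $N(C)$ is a clique of $G_0$. Contracting $C$ as well gives a clique minor with $|N(C)|+1$ vertices, so $C$ is narrow by (F1). Thus all wide components are selected. Contracting each selected component to one vertex and deleting the others gives a minor with at most $(k+1)|Z|$ vertices. Counting its edges proves the first claim.

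A pair counted in the second claim is an edge of $G_0$ or lies in the neighborhood of a selected narrow component. There are at most $k|Z|(1+\binom k2)\le k^3|Z|$ such pairs.
\end{proof}

\paragraph{Searches.}
Suppose that a search in $G-Z$ is stopped after it has found $j$ vertices, and that these have $b$ neighbors in $Z$. Every adjacency entry it has read is an edge among these $j+b$ vertices. By (F1), the search takes $O(k(j+b))$ time, whatever the degrees are.

\paragraph{Dictionaries.}
The set $Z$, the vertices found by a search and similar data are kept in a constant number of dictionaries whose keys are vertices or pairs of vertices. The randomized algorithms use hashing, with $O(1)$ words per key and constant expected time per operation. The deterministic algorithms use tries of degree $\Theta(n^{1/4})$ and constant depth, whose nodes come from a pool that is zeroed once. These take $O(n^{1/4})$ words per key and constant time per operation. We count one word per key in the lemmas and include the factor $n^{1/4}$ in the theorems.

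\section{Dividing a Graph into Small Components}\label{sec:divide}

Call a component of $G-Z$ \emph{large} if it has at least $\Lambda$ vertices, and \emph{small} otherwise. Our goal is a set $Z$ of $O(k^3r)$ vertices that leaves only small components. We enlarge $Z$ step by step. Although we do not know the set $R$ of Lemma~\ref{lem:reference}, each step removes one of its vertices from the large components. To ensure this, we cut off a connected set that cannot lie within a component of $G-R$.

For the next definition and two lemmas, fix $Z$ and let $H=G-Z$.

\begin{definition}[tame set, wild set, block]
A connected vertex set $P$ of $H$ is \emph{tame} if $|P|\le r$ and $|N_H(P)|\le p$. A connected vertex set is \emph{wild} if it is contained in no tame set. A \emph{block} is a connected set of more than $r$ vertices of $H$, stored with a spanning tree.
\end{definition}

We use the following observation twice.
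\begin{quote}
$(*)$ If a connected set of $H$ meets $P\cup N_H(P)$ and is not contained in $P$, then it contains a vertex of $N_H(P)$.
\end{quote}
In particular, among disjoint blocks at most $p$ meet $P\cup N_H(P)$ for a tame set $P$. We therefore place the sinks of our flow in disjoint blocks. The next lemma supplies a new sink.

\begin{lemma}\label{lem:block}
Let $Q_1,\dots,Q_j$ be disjoint blocks with $0\le j\le2p$, and let $u_i\in Q_i$ for all $i$. Let $U$ be a connected set of $\Lambda$ vertices of $H$, given with a spanning tree. In time linear in the size of $U\cup\bigcup_iQ_i$ we can find, within this set, one of the following:
\begin{enumerate}
\item a vertex $c$ such that $\{c\}$ is wild;
\item a vertex $u_{j+1}\in U$ and disjoint blocks $Q'_1,\dots,Q'_{j+1}$ with $u_i\in Q'_i$ for all $i\le j+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $U$ meets no block, take $U$ as the new block. Otherwise, grow the blocks and their spanning trees along the spanning tree of $U$ until they cover $U$, keeping them disjoint. Some block $Q_i$ now contains at least $\Lambda/(2p)=(p+3)r$ vertices of $U$. Root its spanning tree at $u_i$, and let $c$ be a deepest vertex whose subtree $D$ contains more than $r$ vertices of $U$.

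If $Q_i\setminus D$ also contains more than $r$ vertices of $U$, replace $Q_i$ by $Q_i\setminus D$, take $D$ as the new block, and choose $u_{j+1}\in D\cap U$.

Otherwise, $D$ contains at least $(p+2)r$ vertices of $U$, while the subtree of each child of $c$ contains at most $r$ of them. Suppose that a tame set $P$ contains $c$. By $(*)$, all but at most $p$ of these subtrees are contained in $P$. Then $|P|\ge2r$, a contradiction. Hence $\{c\}$ is wild.
\end{proof}

\begin{lemma}\label{lem:carve}
Let $v$ be a vertex of a large component $K$ of $H$. With $k^{O(1)}(r+|Z|)$ time and words we can compute a set $Y$ with $v\in Y\subseteq K$ and $|Y|\le3p^2$ that has the following property. There is a wild set $X\subseteq K$ none of whose vertices lies in a large component of $H-Y$.
\end{lemma}
\begin{proof}
We work in the split network of $H$, in phases $j=0,\dots,2p$. At the start of phase $j$ we have disjoint blocks $Q_1,\dots,Q_j$, vertices $u_i\in Q_i$ and an integral flow. In this flow, $j$ units enter the network at $v^-$, and one unit leaves it at a copy of each $u_i$. We call these copies \emph{sinks}. To \emph{open} a vertex means to raise the capacity of its inner arc to infinity for the rest of the computation. Initially the flow is zero and no vertex is open.

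In phase $j$ we search the residual network from $v^-$. Let $U$ be the set of vertices with a visited copy. This set is connected, and the search provides a spanning tree. We stop as soon as $|U|=\Lambda$. Whenever the search runs out of arcs before that, we set
\[
U_j:=U,\qquad Y_j:=\{y\in U : y^+\text{ is not visited}\},
\]
overwriting earlier values. We then open one vertex of $Y_j$ and resume the search. If the search never runs out of arcs, $U_j=Y_j=\emptyset$.

At the end of the phase we apply Lemma~\ref{lem:block}. If it returns a vertex $c$, we output $Y=\{v,c\}$, and $X=\{c\}$ has the required property. Otherwise, we adopt the new blocks and push one unit along the search path from $v^-$ to a visited copy of $u_{j+1}$. After phase $2p$ we output $Y=\{v\}\cup\bigcup_jY_j$.

\textbf{Correctness.}
Consider a moment in phase $j$ when the search runs out of arcs. The arcs that represent edges have infinite capacity, so $N_H(U_j\setminus Y_j)\subseteq Y_j$. Since $|U_j|<\Lambda\le|K|$, it follows that $Y_j\ne\emptyset$, and there is a vertex to open. All arcs that leave the set of visited copies are saturated, and all arcs that enter it carry no flow. The leaving arcs include the inner arcs of $Y_j$, so $|Y_j|\le j$. Hence $|Y|\le1+p(2p+1)\le3p^2$.

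Let $X=\{v\}\cup\bigcup_jU_j$. This set is connected. It contains every open vertex, since $U$ only grows within a phase. A vertex of $U_j\setminus Y$ lies in a component of $H-Y$ that is contained in $U_j\setminus Y_j$ and is therefore small.

It remains to show that $X$ is wild. Suppose that $X\subseteq P$ for a tame set $P$. Let $I$ consist of both copies of each vertex of $P$ and the copy $y^-$ of each $y\in N_H(P)$. The only arcs that leave $I$ are the inner arcs of $N_H(P)$. No vertex of $N_H(P)$ is open, so these arcs have total capacity at most $p$. The final flow has $2p+1$ units and $v^-\in I$. Thus at least $p+1$ sinks lie in $I$. By $(*)$, each of their blocks contains a vertex of $N_H(P)$. The blocks are disjoint, which contradicts $|N_H(P)|\le p$.

\textbf{Efficiency.}
The search of one phase reads $O(k(\Lambda+|Z|))$ adjacency entries. We maintain the vertices of $U$ whose copy $y^+$ is not visited in a list. Saving $Y_j$ then takes $O(p)$ time, and it happens at most $\Lambda$ times per phase. The sets $U_j$ are needed only in the proof. Each phase adds $O(\Lambda)$ vertices to the blocks and $O(\Lambda)$ arcs to the support of the flow, both of which we store explicitly. There are $2p+1$ phases.
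\end{proof}

A \emph{carving at $v$} consists of applying Lemma~\ref{lem:carve} and adding $Y$ to $Z$. It leaves all small components unchanged.

\begin{lemma}\label{lem:progress}
If the large components of $G-Z$ contain $n'$ vertices in total, then every subsequent sequence of carvings has length at most $pn'/r$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:reference} to the subgraph $H_0$ induced by these $n'$ vertices to obtain a set $R$. Consider a later carving, with current graph $H$ and wild set $X\subseteq V(H_0)$. Suppose that $X$ avoids $R$. The component of $H-R$ that contains $X$ is part of a component $C$ of $H_0-R$, and its neighbors in $H$ belong to $N_{H_0}(C)$. It is thus tame, a contradiction. So $X$ contains a vertex of $R$. This vertex lies in a large component before the carving and never afterwards.
\end{proof}

We next show how to list the components once they are all small. There can be $\Omega(n)$ of them, so we cannot remember which ones have been seen. We combine two devices known from the search for cycle leaders in a permutation~\cite{FMP95}: marks for a subset of the elements, and walks that stop at an element of smaller rank.

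\begin{lemma}\label{lem:list}
Suppose that $|Z|=O(k^3r)$ and that all components of $G-Z$ are small. Then we can list the components, each exactly once and with its incident edges, in $k^{O(1)}n\log(2n/S)$ expected time using $S$ bits and $k^{O(1)}r$ words. For $S=n$ no randomness is needed.
\end{lemma}
\begin{proof}
Let $g$ be the least power of two with $g\ge n/S$. Divide $V$ into at most $S$ intervals of length $g$, the last of which may be incomplete. Choose independently two $5$-independent hash functions $h_1$ and $h_2$. They can be stored in $O(r)$ words and evaluated in constant time~\cite{TZ12}. The function $h_1$ picks one of the $g$ places in each interval, and the vertex in this place, if any, is an \emph{anchor}. We keep one mark bit per interval. The function $h_2$ maps $V$ to $\{0,\dots,2^{\lceil\log n\rceil}-1\}$. The \emph{rank} of $v$ is the pair $(h_2(v),v)$, in lexicographic order.

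First, for each unmarked anchor outside $Z$, we explore its component, report it and mark all its anchors. Second, we run a breadth-first search in $G-Z$ from every vertex $v\notin Z$ that is not an anchor. We abandon the search when it finds an anchor or a vertex of smaller rank than $v$. If it finishes, we report the component. A component with an anchor is reported once in the first pass. Any other component is reported once in the second pass, from its vertex of least rank. For $S=n$ every vertex is an anchor, and the hash functions are not needed.

\textbf{Efficiency.}
The first pass takes $O(kn)$ time. For the second pass, fix $v$ and the first $j$ vertices after $v$ in its breadth-first order. They do not depend on $h_1$ and $h_2$.

The number of anchors among them is a sum of pairwise independent indicators, one per interval, and has mean $j/g$. By Chebyshev's inequality, it is zero with probability at most $g/j$.

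Now condition on $h_2(v)=\rho\,2^{\lceil\log n\rceil}$. The number of the $j$ vertices with a smaller value of $h_2$ is a sum of $4$-independent indicators with mean $\mu=j\rho$. Its fourth central moment is at most $\mu+3\mu^2$, so it is zero with probability at most $\min\{1,4/\mu^2\}$. Hence the probability that $v$ has smaller rank than all $j$ vertices is at most
\[
\frac1n+\int_0^1\min\Bigl\{1,\frac4{(j\rho)^2}\Bigr\}\,d\rho\le\frac5j .
\]
The expected number of vertices found from $v$ is therefore at most
\[
2+\sum_{j\ge1}\frac5j\min\Bigl\{1,\frac gj\Bigr\}=O(\log(2g)).
\]
If $v$ lies in the component $C$, its search takes $O(k(\log(2g)+|N(C)|))$ expected time. Finally, Lemma~\ref{lem:count} gives
\[
\sum_C|C|\,|N(C)|\le kn+\Lambda k(k+1)|Z|=k^{O(1)}n .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:divide}
We can compute a set $Z$ of $O(k^3\sqrt n)$ vertices such that every component of $G-Z$ has fewer than $\Lambda=O(k^2\sqrt n)$ vertices. Two prescribed vertices can be included in $Z$. This can be done
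\begin{enumerate}
\item[(a)] in $k^{O(1)}n\log(2n/S)$ expected time with $O(S)+k^{O(1)}\sqrt n\log^2n$ bits, or
\item[(b)] deterministically in $k^{O(1)}n$ time with $O(n)+k^{O(1)}n^{3/4}\log n$ bits.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $Z$ initially consist of the prescribed vertices. We go through a list of vertices. For each entry $v$ that is unmarked and not in $Z$, we search $G-Z$ from $v$ until the component is exhausted or $\Lambda$ vertices are found. If the component is small, we mark those of its vertices that occur in the list. Otherwise, we carve at $v$.

By Lemma~\ref{lem:progress} there are at most $pr$ carvings, so $|Z|\le2+3p^3r$. The carvings and the searches that trigger them take $k^{O(1)}r^2=k^{O(1)}n$ time. Each small component is explored at most once, in $O(kn)$ total time.

For (b), the list is $1,\dots,n$ and the marks form a bit array. After its turn, each vertex lies in $Z$ or in a small component.

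For (a), the list consists of $8pr\lceil\log n\rceil$ independent uniform vertices, and the marks are kept in a dictionary. For the analysis, extend the list indefinitely and divide it into epochs. An epoch that starts with $n'>0$ vertices in large components ends when at most $n'/2$ such vertices remain. During the epoch, each entry causes a carving with conditional probability at least $n'/(2n)$. By Lemma~\ref{lem:progress}, the expected length of the epoch is at most $(pn'/r)(2n/n')\le2pr$. There are at most $\lceil\log n\rceil$ epochs. By Markov's inequality, our list leaves no large component with probability at least $3/4$.

To verify the result, we run the algorithm of Lemma~\ref{lem:list} without output. We start again from scratch if one of its searches finds $\Lambda$ vertices or if it exceeds four times its expected time bound. A large component always causes a restart, and each trial succeeds with probability at least $9/16$.
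\end{proof}

\section{Finding Vertex-Disjoint Paths and Separators}\label{sec:paths}

From now on, $Z$ is the set from Theorem~\ref{thm:divide}. We first choose a few components that suffice to determine all small separators. The rule is in the spirit of Bodlaender's improved graph~\cite{Bod96}.

\begin{lemma}\label{lem:essential}
With one listing of the components, $k^{O(1)}n$ further time and $k^{O(1)}r$ words, we can compute a set $F$ of $k^{O(1)}r$ pairs of vertices of $Z$ and a set of \emph{essential} components of $G-Z$ such that:
\begin{enumerate}
\item the sum of $1+|N(C)|$ over the essential components $C$ is $k^{O(1)}r$;
\item each pair in $F$ lies in the neighborhoods of at least $k+1$ essential components;
\item every inessential component $C$ is narrow, and all pairs in $N(C)$ belong to $F$.
\end{enumerate}
An essential component is represented by one of its vertices and its neighborhood.
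\end{lemma}
\begin{proof}
All wide components are essential. For the narrow ones, keep a counter for each pair encountered, initially $0$. When a narrow component $C$ is listed and some pair in $N(C)$ has a counter of at most $k$, declare $C$ essential and increment the counters of all pairs in $N(C)$. Let $F$ consist of the pairs whose counters reach $k+1$. Properties 2 and 3 hold by construction. By Lemma~\ref{lem:count}, there are at most $k^3|Z|$ counters and hence at most $(k+1)k^3|Z|$ narrow essential components. The same lemma bounds the contribution of the wide components.
\end{proof}

Let $G^*$ be the subgraph of $G$ induced by $Z$ and the essential components. A flow in $G^*$ can still be too large to store. Like Kammer et al.~\cite{KMS19}, we recompute it within a small part of the graph when it is needed. We do so by replaying the searches that created it.

\begin{theorem}\label{thm:paths}
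Let $s$ and $t$ be distinct nonadjacent vertices of an $n$-vertex graph $G$ of treewidth at most $k$. We can output either $k+1$ internally vertex-disjoint $s$-$t$ paths, or $\ell\le k$ such paths together with an $s$-$t$ separator of size $\ell$,
\begin{enumerate}
\item[(a)] in $k^{O(1)}n\log(2n/S)$ expected time with $O(S)+k^{O(1)}\sqrt n\log^2n$ bits, or
\item[(b)] deterministically in $k^{O(1)}n$ time with $O(n)+k^{O(1)}n^{3/4}\log n$ bits.
\end{enumerate}
\end{theorem}
\begin{proof}
Include $s$ and $t$ in $Z$. It suffices to solve the problem in $G^*$. Indeed, let $|Y|\le k$ and consider an $s$-$t$ path in $G-Y$. By Lemma~\ref{lem:essential}, each of its passages through an inessential component can be replaced by a passage through an essential component that avoids $Y$. So if $Y$ separates $s$ from $t$ in $G^*$, it also does so in $G$.

We run at most $k+1$ rounds of the augmenting-path algorithm from $s^+$ to $t^-$ in the split network of $G^*$. Call the copies of the vertices of $Z$ \emph{ports}. Divide the arcs into \emph{parts}. Each essential component defines a part, consisting of all arcs incident with a copy of one of its vertices. The remaining arcs form one more part, which we store. A node that is not a port is incident with only one part. Every part has $k^{O(1)}r$ arcs and can be loaded in $k^{O(1)}r$ time, always in the same order. By Lemma~\ref{lem:essential}, there are $k^{O(1)}r$ incidences between parts and ports.

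\textbf{Local searches.}
A local search receives a part, the flow on it and a list of distinct ports. From each listed port in turn, it grows a breadth-first tree along the residual arcs of the part. A tree does not continue beyond another port, and it does not enter the non-port nodes of earlier trees. Each node is expanded at most once, so the time is linear in the size of the part. Appending a port to the list does not change the earlier trees.

\textbf{One round.}
Initially only $s^+$ is reached, and every part has an empty list. While $t^-$ is not reached and some reached port $x$ is unprocessed, we process $x$ as follows. For each part incident with $x$, we append $x$ to its list, recompute its flow as described below, and run the local search. Every unreached port in the tree of $x$ becomes reached and stores $x$ and the part.

If $t^-$ is reached, the stored pointers describe a sequence of tree paths from $s^+$ to $t^-$. Their ports are distinct and they lie in different trees, so they form a simple residual path. We augment along it implicitly: we keep the lists of the round and record, for each part, the ends of the tree paths used in it. To recompute the flow on a part, we start from zero and replay the earlier rounds. For each of them, we run the local search with the list of that round and augment along the recorded tree paths.

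\textbf{Output.}
If a round ends without reaching $t^-$, the nodes of its trees are exactly those reachable from $s^+$ in the residual network. The vertices $y$ for which $y^-$ is reachable and $y^+$ is not form a separator whose size is the flow value. One pass over the parts finds them. In either case, we output the paths by following each unit of flow from $s^+$. At each port, we recompute the incident parts to find the continuation.

\textbf{Efficiency.}
Recomputing a part takes at most $k+1$ local searches and thus $k^{O(1)}r$ time. Each round and each output path causes at most one recomputation per incidence. The total time is $k^{O(1)}r^2=k^{O(1)}n$. All lists and records take $k^{O(1)}r$ words. Adding the costs of Theorem~\ref{thm:divide} and Lemma~\ref{lem:essential} gives the bounds.
\end{proof}

\section{Computing a Tree Decomposition of Width $5k+4$}\label{sec:td}

In this section we assume $k=O(\log n)$. We would like to turn the neighborhood of each component into a clique, decompose the resulting graph on $Z$, and attach the components. However, the cliques can increase the treewidth by too much. We therefore first refine the components into sets that a small separator gains nothing by cutting. The next definition and the splitting step are vertex versions of Korhonen's partition into well-linked edge sets~\cite{Kor24,Kor25}.

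\begin{definition}[linked set]
Let $C\subseteq V$. A \emph{split} of $C$ consists of disjoint sets $W_1,W_2\subseteq N(C)$ and a set $Y\subseteq C$ with $|Y|<\min\{|W_1|,|W_2|\}$ such that no component of $G[C\setminus Y]$ has neighbors in both $W_1$ and $W_2$. The set $C$ is \emph{linked} if it has no split.
\end{definition}

\begin{lemma}\label{lem:pieces}
With $2^{O(k)}n$ time and $2^{O(k)}r$ words we can compute a set $Z'$ of $2^{O(k)}r$ vertices with $Z\subseteq Z'\subseteq V(G^*)$ such that $V(G^*)\setminus Z'$ is partitioned into $2^{O(k)}r$ pairwise nonadjacent linked sets, called \emph{pieces}. We also obtain the neighborhood of each piece, which has at most $4k+4$ vertices.
\end{lemma}
\begin{proof}
Start with $Z'=Z$ and load the essential components $C$ one at a time. Apply Theorem~\ref{thm:kor} to the graph formed by the edges incident with $C$, and let $T$ be the resulting tree of maximum degree $3$. For each vertex of $N(C)$, put a node whose bag contains it into a set $M$. Compute $M'$ by (F4) and add the vertices of its bags to $Z'$. Group the other vertices of $C$ by the component of $T-M'$ in whose bags they occur. This gives at most $6|N(C)|$ pairwise nonadjacent sets, each with at most $4k+4$ neighbors.

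While one of the current sets $D$ has a split $(W_1,W_2,Y)$, add $Y$ to $Z'$ and replace $D$ by two sets $D_1$ and $D_2$. Here $D_1$ is the union of the components of $G[D\setminus Y]$ with a neighbor in $W_1$, and $D_2$ is the union of the other components. Then
\[
N(D_1)\subseteq(N(D)\setminus W_2)\cup Y,\qquad N(D_2)\subseteq(N(D)\setminus W_1)\cup Y,
\]
so both sets have fewer neighbors than $D$. The recursion thus has depth at most $4k+4$. Each initial set yields $2^{O(k)}$ pieces and adds $2^{O(k)}$ vertices to $Z'$. Lemma~\ref{lem:essential} now gives the size bounds.

\textbf{Efficiency.}
To find a split, we try the at most $3^{4k+4}$ choices of $W_1$ and $W_2$. Each takes $O(k)$ searches for augmenting paths on the edges incident with $D$. The sets at one depth of the recursion are disjoint, so the total time is $2^{O(k)}n$.
\end{proof}

Let $G'$ be the graph on $Z'$ that contains the edges of $G[Z']$, the pairs in $F$, and a clique on the neighborhood of each piece. It has $2^{O(k)}r$ vertices and edges, so we can store it.

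\begin{lemma}\label{lem:torso}
For every set $W\subseteq Z'$ of $3k+4$ vertices, $G'$ has a separation of order at most $k+1$ with at most $2k+2$ vertices of $W$ on each side. Consequently, every clique of $G'$ has at most $3k+3$ vertices.
\end{lemma}
\begin{proof}
Take a tree decomposition of $G^*$ of width at most $k$. If two vertices $x$ and $y$ share no bag, consider the bag containing $x$ that is closest to the bags containing $y$. Its at most $k$ other vertices separate $x$ from $y$. This is impossible for a pair in $F$, which is joined by $k+1$ internally disjoint paths in $G^*$. Hence the graph obtained from $G^*$ by adding the pairs in $F$ as edges still has treewidth at most $k$. By (F3), it has a separation $(A_1,A_2)$ of order at most $k+1$ with at most $2k+2$ vertices of $W$ on each side.

Let $Y=A_1\cap A_2$. For a piece $C$, let $W_1$ and $W_2$ be the sets of neighbors of $C$ on the two sides. No component of $G[C\setminus Y]$ has neighbors in both. Since $C$ is linked, $|Y\cap C|\ge\min\{|W_1|,|W_2|\}$. Let $Y'$ consist of $Y\cap Z'$ and, for each piece, the smaller of its two sets. Then $|Y'|\le|Y|$. Moreover, no edge of $G'-Y'$ joins the two sides. So $((A_1\cap Z')\cup Y',(A_2\cap Z')\cup Y')$ is the required separation.

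Since $3k+4>(2k+2)+(k+1)$, both sides of such a separation meet $W$. Thus $W$ is not a clique.
\end{proof}

The classical algorithm of Robertson and Seymour~\cite{RS95} needs only these separations. Its running time is quadratic, which we can afford on a graph of size $2^{O(k)}\sqrt n$.

\begin{lemma}\label{lem:top}
A tree decomposition of $G'$ of width at most $4k+4$ can be computed with $2^{O(k)}n$ time and $2^{O(k)}r$ words.
\end{lemma}
\begin{proof}
A call receives sets $W\subseteq U\subseteq Z'$ with $|W|\le3k+3$ and decomposes $G'[U]$ so that the root bag contains $W$. We start with $U=Z'$ and $W=\emptyset$. If $|U|\le4k+5$, the only bag is $U$.

Otherwise, pad $W$ with vertices of $U$ to size $3k+4$. The separation of Lemma~\ref{lem:torso} restricts to $G'[U]$. Find such a separation $(A_1,A_2)$ of $G'[U]$ by trying all ways to distribute $W$ among the two sides and $A_1\cap A_2$, with one flow computation each. Take $W\cup(A_1\cap A_2)$ as the root bag. For $i=1,2$, attach the result of the call on $A_i$ with the set $(W\cap A_i)\cup(A_1\cap A_2)$, which has at most $3k+3$ vertices.

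\textbf{Efficiency.}
The sets $U\setminus W$ of the two recursive calls are disjoint subsets of that of their parent, and they exclude the padding vertices. So at most $|Z'|$ calls recurse. Each call takes $2^{O(k)}r$ time. The pending calls have disjoint sets $U\setminus W$ and fit into $2^{O(k)}r$ words.
\end{proof}

\begin{theorem}\label{thm:td}
For an $n$-vertex graph $G$ of treewidth at most $k=O(\log n)$, we can output a tree decomposition of width at most $5k+4$
\begin{enumerate}
\item[(a)] in $2^{O(k)}n\log(2n/S)$ expected time with $O(S)+2^{O(k)}\sqrt n\log^2n$ bits, or
\item[(b)] deterministically in $2^{O(k)}n$ time with $O(n)+2^{O(k)}n^{3/4}\log n$ bits.
\end{enumerate}
In case (b), the nodes can be output in the order of an Euler traversal.
\end{theorem}
\begin{proof}
Compute $Z$, $Z'$ and the rooted decomposition $T'$ of Lemma~\ref{lem:top}, and output $T'$. Every component $D$ of $G-Z'$ is an inessential component of $G-Z$ or a component of a piece. In both cases $N(D)$ is a clique of $G'$, so $|N(D)|\le3k+3$. Let the \emph{home} of $D$ be the deepest of the nodes $\tp(z)$ with $z\in N(D)$, or the root if $N(D)=\emptyset$. By (F2), its bag contains $N(D)$.

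List the components of $G-Z$ once more, and divide each of them in memory into components $D$ of $G-Z'$. Decompose $G[D]$ by Theorem~\ref{thm:kor}, add $N(D)$ to all bags, and output the result as a subtree of the home of $D$. These bags have at most $(2k+2)+(3k+3)=5k+5$ vertices. Every edge lies in $G[Z']$ or is incident with some $D$, so it is covered. The nodes containing any given vertex remain connected. The subtrees take $2^{O(k)}n$ time in total and $2^{O(k)}r$ words each.

For an Euler traversal in case (b), we instead traverse $T'$ and keep one mark bit per vertex. Just before leaving a node $w$ for the last time, we scan the adjacency arrays of all $z\in Z'$ with $\tp(z)=w$. For each unmarked neighbor outside $Z'$, we explore and mark its component $D$ and traverse the subtree for $D$. Deeper nodes are finished first, so $w$ is the home of $D$. A final scan of $V$ at the root finds the components without neighbors. All scans together take $O(kn)$ time.
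\end{proof}

There is a constant $\delta>0$ such that (b) uses $O(n)$ bits for all $k\le\delta\log n$. For larger $k$, the factor $\log\log n\log^*n$ in the bound of~\cite{KMS19} is absorbed by $2^{O(k)}$. The two results together give the following.

\begin{corollary}
For all $k=O(n^{1/2-\epsilon})$ with fixed $\epsilon>0$, a tree decomposition of width $O(k)$ can be computed deterministically in $2^{O(k)}n$ time with $O(n)$ bits.
\end{corollary}

\section{A Lower Bound of $\Omega(n\log(2n/S))$ Time with $S$ Bits}\label{sec:lower}

We now consider any algorithm with at most $2^S$ memory states, including registers and program counter. In one step it may use fresh random bits, compute arbitrarily, and either make one \emph{probe} for a degree or an adjacency entry, or write one vertex or other symbol. We assume only that the bags are written one after another as delimited lists of vertices. Their order and the encoding of the tree are arbitrary.

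We use the method of Borodin and Cook~\cite{BC82}, which bounds the progress that a short interval of time can make from any memory state. Our input consists of cycles of $J+1$ different lengths. About half of the vertices lie on the longest cycles, and the rest are spread evenly over the other $J$ lengths. To decompose a cycle, the algorithm has to walk along a third of it. But a walk of a given length is on one of the shorter cycles of comparable length with probability only $O(1/J)$.

Until the end of Lemma~\ref{lem:interval}, assume that $S\ge\sqrt n$ and that $n/S$ exceeds a sufficiently large constant. Let
\[
J=\Bigl\lfloor\tfrac14\log(n/S)\Bigr\rfloor,\qquad L=6\cdot2^J,\qquad h=SLJ .
\]
Then $L^3J^2\le n/(2S)$ and $L+2h\le n/2$.

\begin{definition}[random input]
Take $\lfloor n/L\rfloor$ \emph{cells} of $L$ positions each. Each cell independently gets a \emph{type} in $\{1,\dots,J+1\}$. Type $J+1$ has probability $1/2$, and every other type has probability $1/(2J)$. A cell of type $j$ is divided in a fixed way into oriented cycles of length $3\cdot2^j$. These cycles are \emph{short} if $j\le J$. The vertices $1,\dots,L\lfloor n/L\rfloor$ are assigned to the positions by a uniformly random bijection. Each adjacency array lists first the successor and then the predecessor. The remaining vertices are isolated, and we ignore them.
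\end{definition}

Divide each cycle into three paths of equal length that share their ends. A vertex set \emph{serves} the cycle if it meets all three paths. By (F2), every cycle is served by some bag of every tree decomposition. A subpath of the cycle that serves it contains one of the three paths entirely. In a cell of type $j$, it therefore has more than $2^j$ vertices.

We need a standard tail bound. Let $X_1,X_2,\dots$ be finitely many random variables with values in $[0,1]$ whose expectations, each conditioned on the past, always sum to at most $\mu$. Then
\begin{equation}\label{eq:tail}
\Pr\Bigl[\sum_iX_i>x\Bigr]\le e^{(e-1)\mu-x}.
\end{equation}
Indeed, $e^y\le1+(e-1)y$ on $[0,1]$. Hence $\exp(\sum_i(X_i-(e-1)\mathbb E[X_i\mid\text{past}]))$ has expectation at most $1$, and Markov's inequality applies.

\begin{lemma}\label{lem:interval}
Fix a memory state and the random bits, and run the algorithm for $h$ steps on the random input. With probability at least $1-2e^{-2S}$, the short cycles served by the set of all vertices written in these steps have total length at most $27SL$.
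\end{lemma}
\begin{proof}
A vertex is \emph{known} once it has been probed, returned by a probe or written during these steps. At most $2h$ vertices become known. A \emph{start} is a vertex that is probed or written while it is still unknown. There are at most $h$ starts.

We expose the random bijection only as needed. A start receives a uniformly random unused position. A probe that leads to an unused position returns a uniformly random unknown vertex. The \emph{history} consists of the answers to all probes, the cell of each start, and the results of the tests defined below.

\textbf{Cells with several starts.}
Given the history, a new start falls into a cell with an earlier start with probability at most $hL/(n/2)$. These probabilities sum to at most $2h^2L/n\le S$. By~\eqref{eq:tail}, more than $4S$ cells receive several starts with probability at most $e^{-2S}$. Otherwise, all cycles in such cells have total length at most $4SL$.

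\textbf{Cells with one start.}
As long as a cell has only one start, its known vertices are consecutive on one cycle. When their number reaches $2^j$ for some $1\le j\le J$, and no earlier test of the cell has succeeded, we \emph{test} whether its type is $j$. The \emph{value} of this test is $3\cdot2^j\le L$.

Given the history, a test succeeds with probability at most $1/J$. To see this, note that the tests $1,\dots,j-1$ of the cell have failed, so its type is at least $j$. For every such type its cycles have more than $2^j$ vertices. Every probe in the cell has thus returned either the known neighbor on the explored path or a uniformly random unknown vertex, regardless of the type. The distribution of the cell of a start depends only on the numbers of known vertices in the cells, which the history determines. So the history has the same probability for all types $j,\dots,J+1$ of this cell. The test therefore succeeds with probability $\Pr[\text{type}=j]/\Pr[\text{type}\ge j]\le1/J$.

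The tests of a cell with $\ell$ known vertices have total value at most $6\ell$. Hence all tests have total value at most $12h$. Apply~\eqref{eq:tail}, where $X_i$ is the value of the $i$th test divided by $L$ if it succeeds and $0$ otherwise, and $\mu=12h/(JL)=12S$. The successful tests have total value more than $23SL$ with probability at most $e^{-2S}$.

Finally, consider a cell that still has only one start after the $h$ steps. At most one of its cycles is served. If this cycle is short and the cell has type $j$, then more than $2^j$ of its vertices are known. So test $j$ has succeeded, and its value is the length of the cycle. Adding the two bounds proves the lemma.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $1\le S\le n$. Suppose that a randomized algorithm with $S$ bits of working memory outputs, for every $n$-vertex graph of maximum degree at most $2$, a tree decomposition of width at most $\sqrt n$ with probability at least $2/3$. Then its expected running time on some such graph is $\Omega(n\log(2n/S))$.
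\end{theorem}
\begin{proof}
Every vertex has to be written, so the claim holds if $n/S$ is bounded by a constant. Raising $S$ to $\lceil\sqrt n\,\rceil$ changes the bound only by a constant factor. We may thus make the assumptions above. Let $T$ be the maximum expected running time over all inputs. We may assume $T\le n\log n$.

Divide the first $4T$ steps into $\lceil4T/h\rceil\le n$ intervals of $h$ steps. For any fixed choice of the random bits of all steps, apply Lemma~\ref{lem:interval} to every interval and each of the $2^S$ states. The probability that its conclusion fails for one of them is at most $2n2^Se^{-2S}\le1/10$. By Chebyshev's inequality, the short cycles have total length less than $n/4$ with probability at most $1/10$. The algorithm errs with probability at most $1/3$, and it takes more than $4T$ steps with probability at most $1/4$. These four probabilities sum to less than $1$, so there is a run in which none of these events occurs.

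In this run, consider the bags that are completed in one interval. At most one of them was begun in an earlier interval. It serves cycles of total length at most $(\sqrt n+1)L\le2SL$. The other bags serve short cycles of total length at most $27SL$. Since all short cycles are served,
\[
\lceil4T/h\rceil\cdot29SL\ge n/4 .
\]
As $n/(SL)$ is large, this gives $T=\Omega(hn/(SL))=\Omega(nJ)$.
\end{proof}

Graphs of maximum degree $2$ have treewidth at most $2$. Together with Theorem~\ref{thm:td}, we obtain the exact tradeoff.

\begin{corollary}
For every fixed $k\ge2$ and all $S$ with $\sqrt n\log^2n\le S\le n$, the optimal expected time to output a tree decomposition of width at most $5k+4$ for graphs of treewidth at most $k$ with $O(S)$ bits is $\Theta(n\log(2n/S))$.
\end{corollary}

\section{Applications}\label{sec:appl}

Given a tree decomposition of width $O(k)$, each of the problems below can be solved by dynamic programming in $2^{O(k)}$ time per node~\cite[Section~7.3]{CFK15}. For $k$ up to a small multiple of $\log n$, Kammer et al.~\cite{KMS19} find optimal solutions in $2^{O(k)}n\log n\log^*n$ time with $O(n)$ bits. Our decomposition has only two levels, so we can store all tables of the upper level and need to solve each component only twice.

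\begin{theorem}
For $k=O(\log n)$ and fixed $q$, we can solve \textsc{Vertex Cover}, \textsc{Independent Set}, \textsc{Dominating Set}, \textsc{MaxCut} and $q$-\textsc{Coloring}, and output an optimal solution, within the bounds (a) and within the bounds (b) of Theorem~\ref{thm:td}.
\end{theorem}
\begin{proof}
We use $Z'$, $T'$ and the homes from the proof of Theorem~\ref{thm:td}. Except for \textsc{Dominating Set}, each problem asks for a labeling of the vertices with a constant number of labels that minimizes a sum of vertex terms and edge terms. A violated constraint has cost $\infty$.

Keep a table at each node of $T'$, indexed by the labelings of its bag and initially zero. List the components $D$ of $G-Z'$. For each labeling of $N(D)$, compute the minimum sum of the terms that involve $D$ by dynamic programming on the subtree for $D$. Add this function to the table at the home of $D$, and discard $D$. Dynamic programming on $T'$, with these tables and the terms of $G[Z']$, now yields an optimal labeling of $Z'$. In a second listing, extend it optimally to each $D$ and output the labels.

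For \textsc{Dominating Set} and $X,Y\subseteq N(D)$, let $f_D(X,Y)$ be the least size of a subset of $D$ that dominates $Y$ and, together with $X$, dominates $D$. The table $f$ at a node is indexed by pairs $(X,Y)$ of subsets of its bag. Initially $f(X,\emptyset)=0$, and all other entries are $\infty$. We merge $D$ into the table at its home by
\[
f_{\mathrm{new}}(X,Y)=\min_{Y'\subseteq Y\cap N(D)}\bigl(f(X,Y\setminus Y')+f_D(X\cap N(D),Y')\bigr).
\]
Each entry also records, for every vertex of $Y$, the component responsible for dominating it, named by its least vertex. The dynamic program on $T'$ treats $f$ like the table of one more child. It determines the solution on $Z'$ and one entry of each table. In the second listing, the entry at the home of $D$ tells us which neighbors of $D$ are in the solution and which must be dominated from $D$. We output an optimal subset of $D$ under these conditions.

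\textbf{Efficiency.}
The tables of $T'$ and those of any one component take $2^{O(k)}r$ words. Apart from the listings, the total time is $2^{O(k)}n$.
\end{proof}

\end{document}
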